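# Open Bruhat cells, complex reflections, and covering numbers of noncompact simple Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The product of any $p+q+2$ nontrivial conjugacy classes of $\mathrm{PU}(p,q)$, $p,q\geqslant1$, is the whole group, and this number is optimal. The conjugacy diameter of $\mathrm{PU}(p,q)$ equals $p+q+1$. The same method shows that the covering numbers of all noncompact simple Lie groups with trivial centre grow linearly with the absolute rank.

## 1. Introduction

Every nontrivial conjugacy class $C$ of a simple group $G$ generates it, and a basic problem is to find how many factors are needed [1]. The *covering number* $\operatorname{cn}(G)$ is the least $k$ such that $C^k=G$ for every such $C$. The *extended covering number* $\operatorname{ecn}(G)$ is the least $k$ such that any $k$ nontrivial classes have product $G$. The *conjugacy diameter* $\Delta(G)$ is the supremum of the diameters of $G$ with respect to the generating sets $C\cup C^{-1}$. For a Lie group, the problem amounts to asking how many punctures a sphere needs in order to carry a flat $G$-bundle with arbitrarily prescribed nontrivial peripheral classes.

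For Chevalley groups, bounds linear in the rank were obtained by Ellers, Gordeev, and Herzog [5] for $\operatorname{cn}$, and by Gordeev and Saxl [8] for $\operatorname{ecn}$. Exact values are rarer; those for special linear groups are due to Lev [13] and to Knüppel and Nielsen [12].

Kędra, Libman, and Martin [10] proved that a simple Lie group with trivial centre has finite $\Delta$ exactly when it is noncompact. In [11], they take up the problem of bounding $\Delta$ explicitly in terms of the rank and the dimension. They obtain $\Delta(G)\leqslant4\operatorname{rk}G$ for complex groups and $\Delta(G)\leqslant28\operatorname{rk}G$ for split ones. For the other real forms, their result is finiteness. These forms may have a large compact anisotropic kernel, such as $\mathrm U(n-1)$ in $\mathrm{PU}(n,1)$, and compact groups admit no uniform bound at all.

In this paper, we solve the problem for the remaining real forms. For the indefinite unitary groups, the answer is exact (Theorem 5.3):
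$$\operatorname{cn}\mathrm{PU}(p,q)=\operatorname{ecn}\mathrm{PU}(p,q)=p+q+2,\qquad\Delta\big(\mathrm{PU}(p,q)\big)=p+q+1\qquad(p,q\geqslant1).$$
The upper bounds are a case of Theorem 4.3, which also takes the size of the classes into account. For instance, suppose that the largest eigenspace of an element of $C$ has codimension $r\leqslant\min(p,q)$, with $2r<p+q$. Then the least $k$ with $C^k=\mathrm{PU}(p,q)$ lies between $\lceil(p+q)/r\rceil$ and $\lceil(p+q)/r\rceil+2$ (Corollary 4.4).

The closest earlier results on these groups concern small dimensions or particular classes. Orevkov [15] computed all products of classes in $\mathrm{SL}_2(\mathbb R)$, which covers $p=q=1$. Products of loxodromic and of elliptic classes of complex hyperbolic isometries are studied in [6] and [14]. Djoković and Malzan [3] treat products of involutive reflections in $\mathrm U(p,q)$. When all involutions are allowed as factors, the length of $\mathrm{PU}(n,1)$ is $4$, by Paupert and Will [16] for $n=2$ and by Wang and Yang [19] for $n\geqslant3$. Franco [7] proved that the length of $\mathrm{PU}(2,1)$ relative to the complex reflections of any fixed angle is $4$. We show that the corresponding length of $\mathrm{PU}(n,1)$ is $n+2$ for all $n\geqslant3$ (Theorem 5.4).

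The proofs start from two known devices. Two classes that meet an open Bruhat cell have a regular element of a parabolic subgroup in their product (see [11, Section 5]). The class of a regular element of the Levi subgroup contains its cosets by both unipotent radicals, as in the work of Ellers and Gordeev on the Gauss decomposition [4]. We use these facts to multiply the classes one at a time while staying in the Levi subgroup (Proposition 3.3). The main point is that each further class, however close to the identity, contributes a freely chosen reflection (Proposition 3.6). The Cartan–Dieudonné theorem then takes care of the anisotropic kernel.

In Section 6, we apply the method to the other real forms and obtain explicit bounds for each of them. It follows that
$$\tfrac18\operatorname{rk}G\leqslant\Delta(G)\leqslant\operatorname{cn}(G)\leqslant\operatorname{ecn}(G)\leqslant c\operatorname{rk}G$$
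for every connected noncompact simple Lie group $G$ with trivial centre, where $c$ is an absolute constant (Theorem 6.4). We do not determine exact values outside the unitary family.

## 2. Hermitian geometry

Here we fix the notation and recall two classical facts on reflections. Both belong to the theory of Wall forms [18].

Let $K$ be $\mathbb R$, $\mathbb C$, or $\mathbb H$. Let $V$ be a right $K$-linear space of dimension $N$ with a nondegenerate form satisfying
$$\langle v\lambda,w\mu\rangle=\overline\lambda\langle v,w\rangle\mu,\qquad\langle w,v\rangle=\varepsilon\overline{\langle v,w\rangle}.$$
We take $\varepsilon=1$ for $K=\mathbb R,\mathbb C$ and $\varepsilon=\pm1$ for $K=\mathbb H$. The isometry group is denoted by $\mathrm U(V)$, and the conjugate transpose of a matrix $a$ by $a^*$. For a linear map $u:K^s\to V$, define $u^*:V\to K^s$ by $y^*u^*v=\langle uy,v\rangle$. Thus $u^*u$ is the Gram matrix of the columns of $u$.

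**2.1. Definition.** An *admissible pair of size $s$* consists of $u:K^s\to V$ and $a\in\mathrm{GL}_s(K)$ such that $a+\varepsilon a^*=u^*u$. We put
$$R(u,a):=1-ua^{-1}u^*.$$

The condition on $a$ makes $R(u,a)$ an isometry, and $mR(u,a)m^{-1}=R(mu,a)$ for $m\in\mathrm U(V)$. When $K\ne\mathbb R$, there are admissible pairs $(0,a)$ of size $1$; they give the identity.

Let $K=\mathbb C$ and $s=1$, and let $u$ be nonisotropic. Then $R(u,a)$ fixes $u^\perp$ and multiplies $u$ by $\xi:=1-\langle u,u\rangle/a$. It is the *complex reflection* with *centre* $u$ and *eigenvalue* $\xi$. Every unit complex number $\xi\neq1$ occurs. The *sign* of the reflection is that of $\langle u,u\rangle$.

**2.2. Lemma.** *Let $(u_1,a_1),\dots,(u_k,a_k)$ be admissible pairs of size $1$. Put $u:=(u_1,\dots,u_k)$, and let $T$ be the upper triangular matrix with $T_{jj}=a_j$ and $T_{ij}=\langle u_i,u_j\rangle$ for $i<j$. Then $(u,T)$ is admissible and $R(u_1,a_1)\cdots R(u_k,a_k)=R(u,T)$.*

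*Proof.* Admissibility is clear. For pairs of any sizes, the formula for the inverse of a block triangular matrix gives
$$R(u,a)R(v,b)=1-ua^{-1}u^*-vb^{-1}v^*+ua^{-1}(u^*v)b^{-1}v^*=R\left((u,v),\begin{bmatrix}a&u^*v\\0&b\end{bmatrix}\right).$$
The result follows by induction. $\square$

For $K\ne\mathbb R$ and $\alpha,\beta\in K$, substituting $1$ and the imaginary units for $\lambda$ shows that
$$\alpha\lambda+\overline\lambda\beta=0\ \text{ for all }\lambda\in K\quad\Longrightarrow\quad\alpha=0.\tag{1}$$

**2.3. Lemma.** *Let $K\neq\mathbb R$. Every $m\in\mathrm U(V)$ is a product of exactly $\operatorname{rank}(1-m)$ isometries $R(u,a)$ with $(u,a)$ of size $1$.*

*Proof.* Let $m\ne1$. By polarization and (1), there is $v$ such that $a:=\langle v-mv,v\rangle\ne0$. Put $u:=v-mv$. Then $a+\varepsilon\overline a=\langle u,u\rangle$ and $R(u,a)v=mv$. Moreover, $u$ is orthogonal to the fixed space of $m$. So $R(u,a)^{-1}m$ has a larger fixed space than $m$, and induction gives at most $\operatorname{rank}(1-m)$ factors. Fewer are impossible, since each factor fixes a hyperplane pointwise. $\square$

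**2.4. Conjugacy classes and covering numbers.** Let $G$ be a nonabelian simple group. If a product of classes equals $G$, so does every longer product containing those factors. Clearly, $\Delta(G)\leqslant\operatorname{cn}(G)\leqslant\operatorname{ecn}(G)$. We write $\operatorname{cn}(C)$ for the least $k$ such that $C^k=G$.

**2.5. Remark.** Suppose that the product of any $k$ nontrivial classes of $G$ contains $1$. Taking the class of $g^{-1}$ as the last one, we see that any $g\neq1$ lies in the product of any $k-1$ nontrivial classes. Hence $\Delta(G)\leqslant k-1$. Given $g\in G$ and nontrivial classes $C_1,\dots,C_k$, choose $c\in C_k$ with $c\ne g$. Then $gc^{-1}\in C_1\cdots C_{k-1}$. Hence $\operatorname{ecn}(G)\leqslant k$.

## 3. Products of conjugacy classes: the open cell

In this section, $\widehat G$ is the group of real points of a linear algebraic group over $\mathbb R$, and $G$ is its identity component as a Lie group. A *class* is a conjugacy class of $G$.

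Fix an algebraic homomorphism $\mathbb R^\times\to\widehat G$, $t\mapsto d_t$, and an element $\sigma\in\widehat G$ with $\sigma d_t\sigma^{-1}=d_t^{-1}$. We only use $t>0$. Let $L$ be the centralizer of the $d_t$ in $\widehat G$. Let $\mathfrak h^+$ and $\mathfrak h^-$ be the sums of the positive and of the negative weight spaces of $\operatorname{Ad}d_t$, and put $H^\pm:=\exp\mathfrak h^\pm\subset G$. The group $L$ normalizes $H^\pm$. The element $\sigma$ normalizes $L$ and interchanges $H^+$ and $H^-$, and $\sigma^2\in L$.

**3.1. Definition.** The *open cell* is $\Omega:=H^+\sigma LH^+$. For a class $C$, we put
$$\Lambda(C):=\{\ell\in L\mid C\cap\sigma\ell H^+\ne\varnothing\},\qquad\mathcal R:=\{\rho\in L\mid H^+\sigma\cap H^-\rho H^+\neq\varnothing\}.$$
An element $g\in L$ is *regular* if $1$ is not an eigenvalue of $\operatorname{Ad}g$ on $\mathfrak h^+\oplus\mathfrak h^-$.

Conjugating by $H^+$, we see that $\Lambda(C)\neq\varnothing$ iff $C$ meets $\Omega$. Conjugating by $d_{\sqrt t}$, we see that $d_t\Lambda(C)=\Lambda(C)$. For every $g\in L$, the element $d_tg$ is regular for all but finitely many $t$.

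**3.2. Lemma.** *If $g\in L$ is regular, then every element of $gH^\pm$ is conjugate to $g$ by an element of $H^\pm$.*

*Proof.* Let $H_j\subset H^+$ be the subgroup corresponding to the weights $\geqslant j$. The quotient $H_j/H_{j+1}$ is the weight space of weight $j$. For $h,y\in H_j$, we have $y^{-1}ghy=gh'$, where $h'\in H_j$ and $h'=h+(1-\operatorname{Ad}g^{-1})y$ in this quotient. By regularity, $y$ can be chosen so that $h'\in H_{j+1}$. After finitely many steps, $h'=1$. The case of $H^-$ is the same. $\square$

**3.3. Proposition.** *Let $C_1,\dots,C_k$ be classes, $k\geqslant4$. For all $\ell_j\in\Lambda(C_j)$ and all $\rho_3,\dots,\rho_{k-2}\in\mathcal R$, the product $C_1\cdots C_k$ contains*
$$(\sigma\ell_1\sigma\ell_2)\,(\rho_3\ell_3)\cdots(\rho_{k-2}\ell_{k-2})\,(\sigma\ell_{k-1}\sigma\ell_k).$$

*Proof.* Define elements of $L$ by
$$g_2:=\sigma\ell_1\sigma\ell_2,\qquad g_j:=g_{j-1}\rho_j\ell_j\quad(3\leqslant j\leqslant k-2),\qquad g':=\sigma\ell_{k-1}\sigma\ell_k.$$
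Replacing $\ell_2$ by $d_t\ell_2$ and $\ell_k$ by $d_t^{-1}\ell_k$ does not change $g_{k-2}g'$. So we can assume that $g'$ and all the $g_j$ are regular.

The class $C_1$ contains an element $\sigma\ell_1h$ with $h\in H^+$, and hence its conjugate $h\sigma\ell_1$. Multiplying it by an element of $C_2\cap\sigma\ell_2H^+$, we obtain an element of $g_2H^+$. By Lemma 3.2, $g_2\in C_1C_2$. In the same way, $g'\in C_{k-1}C_k$.

Suppose that $g_{j-1}\in C_1\cdots C_{j-1}$. Choose $h\in H^+$ with $h\sigma\in H^-\rho_jH^+$. Conjugating an element of $C_j\cap\sigma\ell_jH^+$ by $h$, we obtain
$$x=h^-\rho_j\ell_jh^+\in C_j,\qquad h^\pm\in H^\pm.$$
By Lemma 3.2, $g_{j-1}(h^-)^{-1}\in C_1\cdots C_{j-1}$. Its product with $x$ is $g_jh^+$, which is conjugate to $g_j$. Thus $g_j\in C_1\cdots C_j$ for all $j\leqslant k-2$, and $g_{k-2}g'\in C_1\cdots C_k$. $\square$

We will also need a cruder consequence of the first step.

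**3.4. Corollary.** *Suppose that the product of any $\alpha$ noncentral classes meets $\Omega$, and that $G=H_1\cdots H_\beta$, where each $H_i$ is $H^+$ or $H^-$. Then the product of any $2\alpha\beta$ noncentral classes is $G$.*

*Proof.* Divide the classes into $\beta$ groups of $2\alpha$. The product of the $i$th group contains a product of two classes that meet $\Omega$. As above, it therefore contains a regular $g_i\in L\cap G$, and so it contains $g_iH_i$. Finally, $g_1H_1\cdots g_\beta H_\beta=g_1\cdots g_\beta H_1\cdots H_\beta=G$. $\square$

**3.5. The open cell of an isometry group.** Let $\widehat G=\mathrm U(V)$, and suppose that $V$ has a totally isotropic subspace of dimension $s\geqslant1$. Write $V=E\oplus W\oplus E'$, where $E$ and $E'$ are copies of $K^s$ and
$$\big\langle(x,w,y),(x',w',y')\big\rangle=y^*x'+\langle w,w'\rangle+\varepsilon x^*y'.$$
Take $d_t:=\operatorname{diag}(t,1,t^{-1})$. Then $L$ consists of the elements $\ell(z,m):=\operatorname{diag}(z,m,z^{*-1})$ with $z\in\mathrm{GL}_s(K)$ and $m\in\mathrm U(W)$. Put
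$$h(u,a):=\begin{bmatrix}1&-u^*&-a\\0&1&u\\0&0&1\end{bmatrix},\qquad\sigma:=\begin{bmatrix}0&0&-\varepsilon\\0&1&0\\-1&0&0\end{bmatrix},\qquad\text{so that}\quad h(u,a)\sigma=\begin{bmatrix}a&-u^*&-\varepsilon\\-u&1&0\\-1&0&0\end{bmatrix}.$$
The group $H^+$ consists of the $h(u,a)$ with $u:K^s\to W$ and $a+\varepsilon a^*=u^*u$.

An isometry $x$ lies in $H^-LH^+$ iff its block $x_{11}$ is invertible. In that case, block elimination shows that its $L$-component is $\ell(x_{11},\,x_{22}-x_{21}x_{11}^{-1}x_{12})$. This has two consequences. First, $\Omega=\sigma H^-LH^+$ consists of the isometries whose block $x_{31}$ is invertible. Second,
$$\ell\big(a,R(u,a)\big)\in\mathcal R$$
for every admissible pair $(u,a)$ of size $s$ in $W$.

**3.6. Proposition.** *Let $k\geqslant4$, let $\ell(z_j,m_j)\in\Lambda(C_j)$ for $1\leqslant j\leqslant k$, and put $m_0:=m_1\cdots m_k$. For any admissible pairs $(u_3,a_3),\dots,(u_{k-2},a_{k-2})$ of size $s$ in $W$, the product $C_1\cdots C_k$ contains $\ell(Z,M)$, where*
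$$Z=(z_1^{*-1}z_2)\,(a_3z_3)\cdots(a_{k-2}z_{k-2})\,(z_{k-1}^{*-1}z_k),\qquad M=R(u_3,a_3)\cdots R(u_{k-2},a_{k-2})\,m_0.$$
*It also contains $\ell(tZ,M)$ for every $t>0$.*

*Proof.* We have $\sigma\ell(z,m)\sigma=\ell(\varepsilon z^{*-1},m)$. Apply Proposition 3.3 with $\rho_j:=\ell\big(a_j,R(u_j',a_j)\big)$, where $u'_j:=(m_1\cdots m_{j-1})^{-1}u_j$. The last assertion follows from $d_t\Lambda(C_2)=\Lambda(C_2)$. $\square$

## 4. Products in $\mathrm{PU}(p,q)$: upper bounds

In this section and the next, $K=\mathbb C$ and $V$ has signature $(p,q)$, where $p\geqslant q\geqslant1$ and $N=p+q$. The group $\mathrm U(V)$ is connected. The *projective rank* of $x\in\mathrm U(V)$ is $\min_{\lambda\in\mathbb C}\operatorname{rank}(x-\lambda)$. It depends only on the class of $x$ in $\mathrm{PU}(p,q)$, and it is positive for nontrivial classes.

Fix $s$ with $1\leqslant s\leqslant q$, and keep the notation of Subsection 3.5. The space $W$ has dimension $n:=N-2s$ and signature $(p-s,q-s)$.

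**4.1. Lemma.** *Let $x,g\in\mathrm U(V)$, where $x$ has projective rank at least $s$. Then $x'g'\in\Omega$ for some conjugates $x'$ of $x$ and $g'$ of $g$.*

*Proof.* We first find an $s$-dimensional subspace $F\subset V$ with $F\cap xF=0$. If $F\cap xF\ne0$, then $F$ contains both $v$ and $xv$ for some $v\neq0$. The eigenspaces of $x$ have dimension at most $N-s$, so the subspaces $F$ containing an eigenvector form a family of dimension at most $(N-s-1)+(s-1)(N-s)$. Those containing an independent pair $v,xv$ exist only for $s\geqslant2$, and they form a family of dimension at most $(N-1)+(s-2)(N-s)$. Since $2s\leqslant N$, both numbers are smaller than the dimension $s(N-s)$ of the Grassmannian. So $F$ exists.

Consequently, there is $b\in\mathrm{GL}(V)$ with $bxb^{-1}E=E'$. Triangularizing $g$, we find $c\in\mathrm{GL}(V)$ with $cgc^{-1}E=E$. Thus the regular function
$$(b,c)\mapsto\det\big(bxb^{-1}cgc^{-1}\big)_{31}$$
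on $\mathrm{GL}(V)\times\mathrm{GL}(V)$ is not identically zero. As $\mathrm U(V)$ is Zariski dense in $\mathrm{GL}(V)$, it is nonzero at some point of $\mathrm U(V)\times\mathrm U(V)$. $\square$

Matrices $z$ and $b^*zb$, with $b$ invertible, are called *congruent.* We have
$$\ell(b,1)^{-1}\,\sigma\ell(z,m)\,\ell(b,1)=\sigma\ell(b^*zb,m).$$
So, in Proposition 3.6, each $z_j$ can be replaced by any congruent matrix while $m_j$ is kept.

To exploit this, we use a theorem of Sourour [17]. If $Y\in\mathrm{GL}_s(\mathbb C)$ is not scalar and $\prod_{i=1}^s\beta_i\gamma_i=\det Y$, then $Y$ is the product of a matrix with eigenvalues $\beta_1,\dots,\beta_s$ and a matrix with eigenvalues $\gamma_1,\dots,\gamma_s$.

**4.2. Lemma.** *Let $y_1,y_2,y_3,y_4,Y\in\mathrm{GL}_s(\mathbb C)$. Suppose that $Y$ is not scalar and that $\det Y$ is a positive multiple of $\det(y_1y_2y_3y_4)$. Then $Y=y_1'y_2'y_3'y_4'$, where $y_i'$ is congruent to $y_i$.*

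*Proof.* Every invertible $y$ is congruent to an upper triangular matrix. Indeed, by (1) there is $v$ with $v^*yv\ne0$, and we proceed by induction on the complement $\{w\mid w^*yv=0\}$.

So take the $y_i$ upper triangular. Congruence by diagonal matrices multiplies their diagonal entries by arbitrary positive numbers. We can therefore arrange that each of $y_1y_2$ and $y_3y_4$ has distinct eigenvalues, and that $\det(y_1y_2y_3y_4)=\det Y$. By Sourour's theorem, $Y$ is the product of a matrix similar to $y_1y_2$ and a matrix similar to $y_3y_4$. Finally, $b^*(y_1y_2)b^{*-1}=(b^*y_1b)(b^{-1}y_2b^{*-1})$, and likewise for $y_3y_4$. $\square$

**4.3. Theorem.** *Let $1\leqslant s\leqslant q$, and let $C_1,\dots,C_k$ be conjugacy classes of $\mathrm{PU}(p,q)$ of projective rank at least $s$. Suppose that $k\geqslant N/s+2$. If $N=2s\geqslant4$, suppose also that $k\geqslant5$. Then $C_1\cdots C_k=\mathrm{PU}(p,q)$.*

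*Proof.* Note that $k\geqslant4$, and that $k\geqslant5$ whenever $s\geqslant2$.

It suffices to prove that the product of any $k$ classes of $\mathrm U(V)$ that meet $\Omega$ contains a scalar. Indeed, lift the given classes to $\mathrm U(V)$ and take $g\in\mathrm U(V)$. By Lemma 4.1, the lifts meet $\Omega$, and so does some class $C'$ contained in the product of $C_k$ with the class of $g^{-1}$. If $C_1\cdots C_{k-1}C'$ contains a scalar, then $C_1\cdots C_k$ contains a scalar multiple of $g$.

So let $C_1,\dots,C_k$ be classes of $\mathrm U(V)$ that meet $\Omega$. Choose $\ell(z_j,m_j)\in\Lambda(C_j)$ and put $m_0:=m_1\cdots m_k$. We will arrange that $Z=\omega$ and $M=\omega$ in Proposition 3.6, for a suitable unit complex number $\omega$. Then $\ell(Z,M)$ is scalar.

*The choice of $\omega$.* Put $e:=s(k-4)-n\geqslant0$ and
$$\kappa:=i^e(-1)^{q-s}\det(z_1\cdots z_k),\qquad P(\omega):=\kappa^{-1}\omega^s\det(1-\omega m_0^{-1}).$$
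The polynomial $P$ is nonconstant and vanishes at $0$. By the open mapping theorem, the largest real value that it takes on the closed unit disc is positive and is not taken at an interior point. Hence there is $\omega$ with $|\omega|=1$ and $P(\omega)>0$.

*The coordinate $M$.* Since $P(\omega)\ne0$, the isometry $m:=\omega m_0^{-1}$ of $W$ does not have the eigenvalue $1$. By Lemma 2.3, it is a product of $n$ isometries given by admissible pairs of size $1$. By Lemma 2.2, $1-m=uT^{-1}u^*$, where $u:\mathbb C^n\to W$ must be invertible. So
$$\det T=\frac{\det(u^*u)}{\det(1-m)},$$
and the Gram determinant $\det(u^*u)$ is real of sign $(-1)^{q-s}$.

Append $e$ copies of the pair $(0,i)$. Using Lemma 2.2, combine the resulting $s(k-4)$ pairs, $s$ at a time, into pairs $(u_3,a_3),\dots,(u_{k-2},a_{k-2})$ of size $s$. With this choice,
$$M=mm_0=\omega,\qquad\det(a_3\cdots a_{k-2})=i^e\det T.$$

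*The coordinate $Z$.* The determinants of $z$ and $z^{*-1}$ differ by a positive factor. Hence $\det Z$ is a positive multiple of
$$\frac{\kappa}{\det(1-m)}=\frac{\omega^s}{P(\omega)},$$
and so of $\omega^s$. If $s=1$, the last assertion of Proposition 3.6 finishes the proof.

Let $s\geqslant2$. Write $Z=XY_0X'$, where $X:=z_1^{*-1}z_2$ and $X':=z_{k-1}^{*-1}z_k$. As $k\geqslant5$, the matrix $z_3$ is a factor of $Y_0$. The matrices congruent to $z_3$ are not all proportional, as one sees by rescaling one basis vector in a triangular form. So we can assume that $Y_0$ is not scalar; this changes $\det Z$ only by a positive factor.

By Lemma 4.2, after replacing $z_{k-1},z_k,z_1,z_2$ by congruent matrices, we have $X'X=\omega Y_0^{-1}$. This gives $Z=\omega$. $\square$

**4.4. Corollary.** *Let $C$ be a conjugacy class of $\mathrm{PU}(p,q)$ of projective rank $r\geqslant1$, and put $s:=\min(r,q)$. Then*
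$$\lceil N/r\rceil\leqslant\operatorname{cn}(C)\leqslant\max\big(5,\lceil N/s\rceil+2\big).$$
*In particular, $0\leqslant\operatorname{cn}(C)-\lceil N/r\rceil\leqslant2$ when $r\leqslant q$ and $2r<N$.*

*Proof.* Only the lower bound needs proof. Let $c$ represent $C$, with $\operatorname{rank}(c-\lambda)=r$, and let $kr<N$. A product $x$ of $k$ conjugates of $c$ satisfies $\operatorname{rank}(x-\lambda^k)\leqslant kr$. So it has an eigenvalue $\mu$ with $\mu^N/\det x=(\lambda^N/\det c)^k$. This property is unchanged when $x$ is multiplied by a scalar, and it fails for a generic diagonal element of $\mathrm U(V)$. $\square$

**4.5. Remark.** One cannot replace $s$ by $r$ in the upper bound: every nontrivial class with a representative $c$ close enough to $1$ satisfies $\operatorname{cn}(C)\geqslant(N-1)/(2q)$.

To see this, use the standard positive definite norm, which is invariant under $\mathrm U(p)\times\mathrm U(q)$, and let $\|c-1\|\leqslant\tau$. By the Cartan decomposition, every conjugate of $c$ has the form $1+aXa^{-1}$ in some orthonormal basis. Here $\|X\|\leqslant\tau$ and $a=\operatorname{diag}(t_1,\dots,t_q,1,\dots,1,t_1^{-1},\dots,t_q^{-1})$ with $t_i\geqslant1$. Deleting the first $q$ rows and the last $q$ columns of $aXa^{-1}$ leaves a matrix of norm at most $\tau$.

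So a product of $k\leqslant N$ conjugates has the form $1+Y+F$, with $\|Y\|\leqslant(1+\tau)^N-1$ and $\operatorname{rank}F\leqslant2qk$. Let $g$ be diagonal with the $N$th roots of unity as its entries. For $|\omega|=1$, at most one singular value of $\omega g-1$ is smaller than $2\sin\frac\pi{2N}$. For small $\tau$, the equality $\omega g=1+Y+F$ therefore forces $2qk\geqslant N-1$.

## 5. Products in $\mathrm{PU}(p,q)$: complex reflections

Counting ranks gives the lower bound $N$ for the covering number. To reach $N+2$, we need an obstruction that depends on the signature. It comes from the arguments of the eigenvalues of a matrix whose numerical range lies in a half-plane, an idea that goes back to Horn and Steinberg [9].

Put $p_+:=p$ and $p_-:=q$. For $\psi,y\in(0,1)$ and $j\in\mathbb Z$, let $\varphi_j\in[0,1)$ be the fractional part of $\psi-(j+y)/N$. For a sign $\delta$, we call the triple $(\psi,y,\delta)$ *forbidden* if
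$$\varphi_{p_{-\delta}}>1-y\qquad\text{and}\qquad0<\varphi_{p_\delta-1}<1-y.$$
This is an open condition on $(\psi,y)$. We write $\xi:=e^{2\pi i\psi}$ and $\eta:=e^{2\pi iy}$.

**5.1. Lemma.** *Let $(\psi,y,\delta)$ be forbidden, and let $g$ be a complex reflection with eigenvalue $\eta$ and sign $\delta$. Let $|\omega|=1$, and suppose that $1$ is not an eigenvalue of $\omega g$. Then $\omega g$ is not a product of $N$ complex reflections with eigenvalue $\xi$, whatever their signs.*

*Proof.* Assume the contrary. By Lemma 2.2, $1-\omega g=uT^{-1}u^*$, where $u$ is invertible. The matrix $T^{-1}$ is triangular, and its diagonal entries are nonzero real multiples of $1-\xi$.

Take an orthogonal basis of $V$ with Gram matrix $\operatorname{diag}(\delta_1,\dots,\delta_{N-1},\delta)$, $\delta_i=\pm1$, whose last vector is the centre of $g$. In this basis, the above equality says that $T^{-1}$ is congruent to
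$$\operatorname{diag}\big(\delta_1(1-\omega),\dots,\delta_{N-1}(1-\omega),\,\delta(1-\omega\eta)\big).$$
Write $\omega=e^{2\pi i\varphi}$ with $0<\varphi<1$. We have $\varphi+y\ne1$; let $\nu$ be the sign of $1-\varphi-y$. Since $1-e^{2\pi i\theta}=-2ie^{\pi i\theta}\sin\pi\theta$, the triangular matrix $S:=i\delta\nu e^{-\pi i\varphi}T^{-1}$ is congruent to
$$D:=\operatorname{diag}(\delta\nu\delta_1,\dots,\delta\nu\delta_{N-1},e^{\pi iy}).$$
The number $j$ of entries of $D$ equal to $-1$ is $p_{-\delta}$ if $\nu=1$, and $p_\delta-1$ if $\nu=-1$.

We have $\operatorname{Im}(v^*Dv)\geqslant0$ for all $v$. So, for $b\in\mathrm{GL}_N(\mathbb C)$, the eigenvalues of $b^*Db$ are nonzero and have arguments in $[0,\pi]$. The sum of these arguments is continuous in $b$ and is congruent to $\arg\det D$ modulo $2\pi$. As $\mathrm{GL}_N(\mathbb C)$ is connected, the sum is constant and equals $\pi(j+y)$.

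The eigenvalues of $S$ are real multiples of $e^{\pi i(\psi-\varphi)}$. They are not real, because $j+y\notin\mathbb Z$. Hence they all have the same argument $\pi(j+y)/N$, which is congruent to $\pi(\psi-\varphi)$ modulo $\pi$. Thus $\varphi=\varphi_j$. If $\nu=1$, we get $\varphi_{p_{-\delta}}<1-y$. If $\nu=-1$, we get $\varphi_{p_\delta-1}>1-y$. Both are excluded. $\square$

**5.2. Corollary.** *If $(\psi,y,\delta)$ is forbidden for some $y$ and $\delta$, then some element of $\mathrm{PU}(p,q)$ is not a product of at most $N$ complex reflections with eigenvalue $\xi$.*

*Proof.* Perturbing $y$, we can assume that neither $\eta$ nor $\eta^{1-N}$ is an integral power of $\xi$. Take $g$ as in Lemma 5.1, and suppose that $\omega g$ is a product of $k\leqslant N$ such reflections. Then $\omega^N\eta=\xi^k$, so $\omega\neq1$ and $\omega\eta\ne1$. Hence $1-\omega g$ has rank $N$. This forces $k=N$ and contradicts Lemma 5.1. $\square$

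**5.3. Theorem.** *For all $p,q\geqslant1$,*
$$\operatorname{cn}\mathrm{PU}(p,q)=\operatorname{ecn}\mathrm{PU}(p,q)=p+q+2,\qquad\Delta\big(\mathrm{PU}(p,q)\big)=p+q+1.$$
*Moreover, the product of any $p+q+1$ nontrivial classes contains every nontrivial element.*

*Proof.* The upper bounds and the last assertion follow from Theorem 4.3 with $s=1$ and from Remark 2.5.

Put $\theta:=(p-q+1)/(2N)\in(0,\frac12)$. For $\psi=y=\frac12$, we have $\varphi_p=1-\theta$ and $\varphi_{q-1}=\theta$. So $(\frac12,\frac12,-)$ is forbidden. A class of complex reflections with eigenvalue $-1$ is its own inverse, and Corollary 5.2 gives $\Delta\geqslant N+1$.

Now take an irrational $\psi$ so close to $\frac12$ that $(\psi,1-\psi,-)$ is forbidden. Let $C$ be the class of negative complex reflections with eigenvalue $\xi$. If $1\in C^{N+1}$, then some product of $N$ of these reflections equals $\omega g$, where $g$ is a negative complex reflection with eigenvalue $\xi^{-1}$. Taking determinants, $\omega^N=\xi^{N+1}$. Since $\xi$ is not a root of unity, $\omega\ne1$ and $\omega\ne\xi$. This contradicts Lemma 5.1. Hence $1\notin C^{N+1}$ and $\operatorname{cn}(C)=N+2$. $\square$

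The special elliptic isometries with parameter $\alpha$ of [7] are, projectively, the complex reflections of both signs with eigenvalue $\alpha^{-3}$. The case $n=2$ of the following statement is thus the main result of that paper.

**5.4. Theorem.** *Let $n\geqslant3$, and let $\xi\ne1$ be a unit complex number. Every element of $\mathrm{PU}(n,1)$ is a product of at most $n+2$ complex reflections with eigenvalue $\xi$. Some element needs $n+2$ of them, even when both signs are allowed.*

*Proof.* Here $N=n+1\geqslant4$, $p=N-1$, and $q=1$. The upper bound is in Theorem 5.3. For the lower bound, passing to inverses lets us assume that $\psi\leqslant\frac12$. By Corollary 5.2, it suffices to find a forbidden triple.

If $\psi>1/(N+1)$, take $\delta=-$ and $y=1-\psi$. Then
$$\varphi_{N-1}=\psi+\frac\psi N>1-y,\qquad0<\varphi_0=\psi-\frac{1-\psi}N<1-y.$$
If $\psi\leqslant1/(N+1)$, take $\delta=+$ and $y=(\frac32-N\psi)/(N-1)\in(0,\frac12)$. Then
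$$\varphi_1=1-y+\frac1{2N},\qquad0<\varphi_{N-2}=\psi+\frac{2-y}N=\frac7{2N}-y<1-y.\qquad\square$$

## 6. Other simple Lie groups

We write $\operatorname{rk}G$ for the absolute rank, that is, the subscript of the Cartan–Killing type of $G$. We first treat the remaining classical families that are neither split nor complex, and then give a bound valid for every group.

**6.1. Proposition.** *Let $N\geqslant5$ and $p+q=N$, with $p,q\geqslant1$.*

- *If $G$ is $\mathrm{PSp}(p,q)$ or $\mathrm{PSO}^*(2N)$, then $N\leqslant\Delta(G)\leqslant\operatorname{ecn}(G)\leqslant N+4$.*
- *If $G=\mathrm{PSO}_0(p,q)$, then $\operatorname{ecn}(G)\leqslant2N+4$.*

*Proof.* We work in the identity component $U$ of $\mathrm U(V)$, with $s=1$ and $n:=\dim W=N-2$. Let $e$ span $E$. An isometry $x$ lies in $\Omega$ iff $\langle e,xe\rangle\ne0$. The group $U$ is transitive on isotropic lines, and every noncentral element moves one of them. By Remark 2.5, for the upper bounds it suffices to find $1$ in the product of the stated number of noncentral classes.

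*Case 1: $K=\mathbb H$.* We claim that the class of a noncentral $x$ meets $\Omega$. Otherwise, $\langle v,xv\rangle=0$ for all isotropic $v$. Choose an isotropic $v$ with $xv\notin v\mathbb H$. Then $xv$ is a nonzero isotropic vector of $v^\perp/v\mathbb H$, so there is an isotropic $v'\in v^\perp$ with $\langle v',xv\rangle\ne0$. All the vectors $v'+v\lambda$ are isotropic. Hence $\langle v',xv\rangle\lambda+\overline\lambda\langle v,xv'\rangle=0$ for all $\lambda$, which contradicts (1).

Apply Proposition 3.6 to $N+4$ classes, so that there are $n+2$ pairs to choose. By Lemma 2.3, padding with pairs $(0,a)$, we choose the first $n$ so that their isometries multiply to $m_0^{-1}$.

There is an isometry $R$ of $W$ with $R^2=1$ that has the form $R(u,a)$ for every nonzero imaginary quaternion $a$. For $\varepsilon=1$, take $u=0$. For $\varepsilon=-1$, fix a nonisotropic $w\in W$ and take the pairs $\big(w\lambda,\frac12\overline\lambda\langle w,w\rangle\lambda\big)$ with $\lambda\in\mathbb H^\times$.

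Use $R$ for both remaining pairs. Then $M=1$ and $Z=c_1ac_2a'c_3$, where $c_1,c_2,c_3\in\mathbb H^\times$ are fixed and $a,a'$ are arbitrary nonzero imaginary quaternions. Every nonzero quaternion is a product $a\cdot c_2a'c_2^{-1}$ of two imaginary ones, so we can make $Z=1$.

For the lower bound, note that $h(0,a)-1$ has rank $1$ for $a\neq0$, and that $U$ contains an element $g$ with $g+1$ and $g-1$ both invertible.

*Case 2: $K=\mathbb R$.* We claim that the product of two noncentral classes meets $\Omega$. Choose representatives $x_1,x_2$ such that $e_1:=x_1^{-1}e$ and $e_2:=x_2e$ are not in $E$. Then $\langle e,x_1x_2e\rangle=\langle e_1,e_2\rangle$. Conjugating $x_2$ by an element $y$ of the stabilizer $P$ of $E$ in $U$ replaces $e_2$ by a nonzero multiple of $ye_2$.

Applying the maps $h(u,a)-1$, we see that the span of $Pe_2$ contains a vector of $e^\perp\setminus E$, and then that it contains $e$. As $\mathrm{SO}_0(W)$ acts irreducibly on $W$, this span contains $e^\perp$. So it is not orthogonal to $e_1$, and the claim follows.

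It remains to find $1$ in the product of $N+2$ classes that meet $\Omega$. In Proposition 3.6, $M$ is the product of $n$ arbitrary orthogonal reflections and $m_0$. Since $\ell(Z,M)\in U$, we have $\det M=1$, and so $\det m_0=(-1)^n$. By the Cartan–Dieudonné theorem, $m_0^{-1}$ is a product of at most $n$ reflections. Their number has the parity of $n$, so it can be made equal to $n$ by adding pairs of equal reflections. Then $M=1$, and $\ell(Z,1)\in U$ forces $Z>0$. Rescaling gives $Z=1$. $\square$

**6.2. Proposition.** *For $N\geqslant3$, we have $\operatorname{ecn}\mathrm{PSL}_N(\mathbb H)\leqslant8N+10$.*

*Proof.* In $\mathrm{SL}_N(\mathbb H)$, take $d_t:=\operatorname{diag}(t,1,\dots,1,t^{-1})$, and let $\sigma$ interchange the first and last basis vectors. The group $LH^+$ is the stabilizer of a flag consisting of a line and a hyperplane. The cell $\Omega$ consists of the elements that send this flag to an opposite one. For a noncentral $x$, there are a vector $v$ with $xv\notin v\mathbb H$ and a hyperplane that contains $v$ but neither $xv$ nor $x^{-1}v$. So every noncentral class meets $\Omega$.

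In blocks of sizes $1$ and $N-1$, let $X\subset H^+$ and $Y\subset H^-$ be the groups of matrices $\left[\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right]$ and $\left[\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right]$. When $a:=1+fu\ne0$, elimination in the product of these two matrices shows that
$$D(u,f):=\operatorname{diag}\big(1+fu,(1+uf)^{-1}\big)\in YXYX.$$

Every $m\in\mathrm{GL}_{N-1}(\mathbb H)$ is a product of $N-1$ invertible matrices $1+uf$. Indeed, if $mv\ne v$, take $u:=mv-v$ and a form $f$ that vanishes on the fixed space of $m$ and satisfies $fv=1$ and $fmv\ne0$. Then $(1+uf)^{-1}m$ has a larger fixed space. Furthermore, for $b\in\mathbb H^\times$,
$$D(u,f)\,D(-ua^{-1}b,\,b^{-1}f)=\operatorname{diag}(ab^{-1}a^{-1}b,\,1),$$
and every unit quaternion is a commutator. So every block diagonal element of $\mathrm{SL}_N(\mathbb H)$ lies in $(YX)^{2N+2}$.

Multiplication on the left by a suitable element of $X$ makes the first entry of any invertible matrix nonzero. Elimination then gives $\mathrm{SL}_N(\mathbb H)=X(YX)^{2N+2}$. Apply Corollary 3.4 with $\alpha=1$ and $\beta=4N+5$. $\square$

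**6.3. Proposition.** *Let $G$ be a connected noncompact simple Lie group with trivial centre. Then $\operatorname{ecn}(G)\leqslant2(24\operatorname{rk}G+5)\dim G$.*

*Proof.* Let $\widehat G$ be the group of real points of the corresponding adjoint algebraic group. Let $d$ be the sum of the positive restricted coroots, and let $\sigma$ represent the longest element of the restricted Weyl group. Then $LH^+$ is a minimal parabolic subgroup, and $\Omega$ is Zariski open in $\widehat G$.

Given nontrivial classes $C_1,C_2,\dots$, let $X_j$ be the Zariski closure of $C_1\cdots C_j$. It is irreducible and invariant under conjugation. If $\dim X_{j+1}=\dim X_j$, then $X_jc=X_{j+1}$ for all $c\in C_{j+1}$. In that case, $\{g\in G\mid X_jg=X_j\}$ is a nontrivial normal subgroup of the abstractly simple group $G$, so $X_j\supset G$. Therefore the product of any $\dim G$ nontrivial classes is Zariski dense and meets $\Omega$.

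Next, let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition, and let $\mathfrak t\subset\mathfrak k$ be maximal abelian. We claim that $\mathfrak t$ is spanned by lines that lie in subalgebras isomorphic to $\mathfrak{sl}_2(\mathbb R)$.

Let $\lambda$ be a nonzero weight of $\mathfrak t$ on $\mathfrak p\otimes\mathbb C$, and let $\mathfrak s$ be the derived algebra of the centralizer of $\ker\lambda$ in $\mathfrak g$. It is semisimple and stable under the Cartan involution. It is noncompact, since it contains the part of $\mathfrak p$ corresponding to $\pm\lambda$. The space $\mathfrak t\cap\mathfrak s$ is maximal abelian in $\mathfrak k\cap\mathfrak s$ and is orthogonal to $\ker\lambda$ for the Killing form. So it is the line $(\ker\lambda)^\perp$ of $\mathfrak t$. The algebra $\mathfrak s$ contains a copy of $\mathfrak{sl}_2(\mathbb R)$ that meets $\mathfrak k$ in a line, and a conjugate of this copy contains $(\ker\lambda)^\perp$. These lines span $\mathfrak t$, because $\mathfrak k$ acts faithfully on $\mathfrak p$. This proves the claim.

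A maximal abelian subspace of $\mathfrak p$ is also spanned by such lines, namely those of the restricted coroots. Every element of the maximal compact subgroup $\exp\mathfrak k$ is conjugate into $\exp\mathfrak t$. By the Iwasawa decomposition, every element of $G$ is thus a product of at most $2\operatorname{rk}G$ elements of homomorphic images of $\mathrm{SL}_2(\mathbb R)$ and one element of $H^+$. Each element of $\mathrm{SL}_2(\mathbb R)$ is a product of three unipotent ones. So each element of $G$ is a product of $6\operatorname{rk}G+1$ unipotent elements.

Every unipotent element is conjugate into $H^+$, and $\widehat G=H^+H^-LH^+$ by the Gauss decomposition [2]. Hence every unipotent element lies in $H^+H^-H^+H^-H^+$. Apply Corollary 3.4 with $\alpha=\dim G$ and $\beta=4(6\operatorname{rk}G+1)+1$. $\square$

For split and complex groups, we use the theorem of Gordeev and Saxl [8]: there is an absolute constant $c_0$ such that, in a quasisimple Chevalley group of rank $l$ over any field, the product of any $c_0l$ noncentral classes is the whole group.

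**6.4. Theorem.** *There is an absolute constant $c$ such that every connected noncompact simple Lie group $G$ with trivial centre satisfies*
$$\tfrac18\operatorname{rk}G\leqslant\Delta(G)\leqslant\operatorname{cn}(G)\leqslant\operatorname{ecn}(G)\leqslant c\operatorname{rk}G.$$

*Proof.* There are finitely many groups with $\operatorname{rk}G\leqslant8$. For them, the lower bound is trivial and Proposition 6.3 gives the upper bound.

Let $\operatorname{rk}G>8$, so that $G$ is classical. If $G$ is split or complex, the upper bound follows from [8]. Otherwise, $G$ is one of
$$\mathrm{PU}(p,q),\quad\mathrm{PSp}(p,q),\quad\mathrm{PSO}^*(2N),\quad\mathrm{PSO}_0(p,q),\quad\mathrm{PSL}_N(\mathbb H).$$
Theorem 5.3 and Propositions 6.1 and 6.2 give $\operatorname{ecn}(G)\leqslant4\operatorname{rk}G+14$ for all of these.

For the lower bound, let $K^N$ be the natural module of the classical linear group that covers $G$. Then $2N-1\geqslant\operatorname{rk}G$. This group contains a nontrivial unipotent element $x$ with $\operatorname{rank}(x-1)\leqslant2$. A generic element $g$ satisfies $\operatorname{rank}(zg-1)\geqslant N-1$ for every central $z$. Writing $g$ modulo the centre as a product of conjugates of $x^{\pm1}$ therefore takes at least $(N-1)/2\geqslant\frac18\operatorname{rk}G$ factors. $\square$
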